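\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\hG}{\hat{\Gamma}}
\newcommand{\hA}{\hat{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qo}{Q_{\mathrm{old}}}
\newcommand{\Qn}{Q_{\mathrm{new}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title{Congruence conditions for antipodal covers of strongly regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a distance-regular graph with intersection array $\{k,b_1,b_2,1;1,b_2,b_1,k\}$ and $k>2$ satisfies one of the following: $4\mid k$, $b_1$ is odd and $b_2$ is even; or $k$ is odd and $4\mid b_1$. In particular $a_1$ is always even. This strictly contains the nonexistence theorem of Cesarz and Williford, and excludes further arrays such as $\{26,25,1,1;1,1,25,26\}$, $\{46,45,3,1;1,3,45,46\}$ and $\{300,294,21,1;1,21,294,300\}$. More generally, if a prime $p$ divides the order of the covering group of an antipodal distance-regular graph of diameter 4, then $(k,a_1)\equiv(0,0)$ or $(-1,-2)\pmod p$, with exactly two exceptional arrays. We also settle five open cases in the tables of 4-class double covers of strongly regular graphs.
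\end{abstract}

\section{Introduction}

Antipodal distance-regular graphs of diameter 4 are covers of strongly regular graphs. The double covers among them include the Hadamard graphs, the Wells graph, the Johnson graph $J(8,4)$ and the halved 8-cube. The tables of Brouwer, Cohen and Neumeier \cite{BCN} list many other feasible arrays; see also \cite{survey}.

Cesarz and Williford \cite{CW} recently studied these double covers through a linear system over $\F_2$ satisfied by the signs of the edges. They proved that the array $\{k,b_1,b_2,1;1,b_2,b_1,k\}$ is impossible when $b_2\neq1$ and
\[
N=\frac{kb_1}{4}\left(1+k+\frac{kb_1}{2b_2}\right)
\]
is odd. They also excluded $\{20,18,3,1;1,3,18,20\}$ and $\{22,21,3,1;1,3,21,22\}$, using the uniqueness of the two quotient graphs and, for the second array, a computer. Ebrahimi \cite{E} gave a computer-free proof for the second array from the geometry of $S(3,6,22)$.

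In this paper we compare the spectrum of a cover with that of its quotient modulo a prime. The main result, Theorem \ref{main}, shows that $a_1$ is even, and that $k\equiv2\pmod4$ only for the octagon. All of the nonexistence results just mentioned follow from the arrays alone, and so do infinitely many with $N$ even. Part of the argument works in every even diameter (Theorem \ref{even}).

Theorem \ref{index} treats covers of larger index. Its predecessor in diameter 3 is due to Godsil and Hensel \cite[Theorem 9.2]{GH}: an odd prime dividing the index of an abelian distance-regular cover of $K_v$ divides $v$, as it is phrased in \cite{CGSZ}. In Section \ref{schemes} we apply the method to the association schemes of \cite{CW}.

\section{Graph Covers}

Let $\Gamma$ be a graph on $v$ vertices and let $n\geq2$. An \textit{$n$-cover} $\hG$ of $\Gamma$ is obtained by replacing each vertex by an independent set of size $n$, called a \textit{fiber}, and each edge by a perfect matching between the corresponding fibers. We write $A$ and $\hA$ for the adjacency matrices, and $\chi_M$ for the characteristic polynomial of a matrix $M$.

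Over any field, let $U$ be the space of functions on the vertices of $\hG$ that are constant on each fiber, and let $W$ be the space of those that sum to zero on each fiber. Both are invariant under $\hA$, which acts as $A$ on $U$ and on the quotient by $W$. Over $\mathbb{R}$ the two spaces are complementary. Thus $\chi_{\hA}=\chi_A\psi$, where $\psi\in\mathbb{Z}[x]$ is the characteristic polynomial of $\hA$ on $W$. The roots of $\chi_A$ are the \textit{old} eigenvalues and those of $\psi$ are the \textit{new} eigenvalues.

If $n=2$, label each fiber by $\{1,2\}$, and give an edge of $\Gamma$ the sign $+1$ or $-1$ according to whether its matching preserves the labels. Then $\hA$ acts on $W$ as the resulting signed adjacency matrix $S$, and $S\equiv A\pmod 2$.

The \textit{covering group} $K$ consists of the automorphisms of $\hG$ that map each fiber to itself. An element of $K$ fixing a vertex also fixes its neighbors. So if $\hG$ is connected, nonidentity elements of $K$ fix no vertex and $|K|$ divides $n$. For a connected double cover, $|K|=2$.

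\subsection{A feasibility condition}

We start from two elementary congruences. The second is a standard property of free actions of a group of prime order.

\begin{lemma}\label{modp}
Let $p$ be a prime dividing $n$.
\begin{enumerate}
\item[(i)] $\chi_A$ divides $\psi$ in $\F_p[x]$.
\item[(ii)] Let $\gamma$ be an automorphism of $\hG$ of order $p$ that fixes no vertex, and let $B$ be the matrix of $\hA$ on the $\gamma$-invariant functions. Then $\chi_{\hA}\equiv\chi_B^{\,p}\pmod p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\F_p$ we have $U\subseteq W$. Since $\hA$ acts as $A$ both on $U$ and on the quotient by $W$, the polynomial $\chi_A^2$ divides $\chi_A\psi$. This proves (i).

For (ii), order the vertices so that $\gamma$ has matrix $I\otimes Z$, where $Z$ is the cyclic shift of order $p$. As $\hA$ commutes with this matrix, $\hA=\sum_iB_i\otimes Z^i$ for integer matrices $B_i$, and $B=\sum_iB_i$. Over $\F_p$ the matrix $Z$ is similar to a triangular matrix with ones on the diagonal. Hence $\hA$ is similar to a block triangular matrix with $p$ diagonal blocks equal to $B$.
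\end{proof}

For each prime $p$ we fix a maximal ideal containing $p$ in the ring of algebraic integers, and we denote reduction modulo this ideal by a bar. The distinct eigenvalues of $\hG$ are partitioned according to their reductions. We call the parts \textit{$p$-classes}.

\subsection{Antipodal distance-regular graphs}

For the facts recalled here and in the next subsection, see \cite[Sections 1.3, 4.1 and 4.2]{BCN}. Let $\hG$ be an antipodal distance-regular graph of diameter $d\geq3$ and valency $k$, with intersection numbers $a_i,b_i,c_i$ and antipodal classes of size $n$. It is an $n$-cover of its folded graph $\Gamma$, with the antipodal classes as fibers. A distance-regular graph is antipodal exactly when $b_i=c_{d-i}$ for all $i\neq\lfloor d/2\rfloor$. In that case $n=1+b_{\lfloor d/2\rfloor}/c_{\lceil d/2\rceil}$.

The minimal polynomial $P$ of $\hA$ has degree $d+1$. It is the characteristic polynomial of the tridiagonal matrix with rows $(c_i,a_i,b_i)$. The distance-$d$ matrix $\hA_d$ is a polynomial in $\hA$, and it acts as $n-1$ on $U$ and as $-1$ on $W$. Hence no eigenvalue is both old and new. For an eigenvalue $\eta$ with multiplicity $m(\eta)$ and spectral idempotent $E_\eta$, put
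\[
\nu(\eta)=\begin{cases}m(\eta)&\text{if $\eta$ is old,}\\ -m(\eta)/(n-1)&\text{if $\eta$ is new.}\end{cases}
\]
We need the following form of the usual multiplicity formula.

\begin{lemma}\label{mult}
Let $\kappa=c_1c_2\cdots c_d$. If $y,z$ are distinct vertices of a fiber, then $(E_\eta)_{yz}=\kappa/P'(\eta)$. Moreover $\nu(\eta)=nv\kappa/P'(\eta)$. In particular, old and new eigenvalues alternate.
\end{lemma}

\begin{proof}
The matrix $P'(\eta)E_\eta$ is the value at $\hA$ of the monic polynomial $P(x)/(x-\eta)$ of degree $d$. There are $\kappa$ walks of length $d$ from $y$ to $z$, and no shorter ones. This gives the first claim. Therefore $\tr(\hA_dE_\eta)=nv(n-1)\kappa/P'(\eta)$, and this trace also equals $(n-1)\nu(\eta)$. Finally, $P'$ alternates in sign on the roots of $P$.
\end{proof}

\subsection{Parameters of covers of strongly regular graphs}\label{param}

Let $\Gamma$ be a connected strongly regular graph with parameters $(v,k,\lambda,\mu)$. Its eigenvalues $r>s$ other than $k$ are the roots of
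\[
\Qo=x^2-(\lambda-\mu)x-(k-\mu),
\]
and their multiplicities are denoted $f$ and $g$. They are integers unless $\Gamma$ is a \textit{conference graph}, with parameters $(4\mu+1,2\mu,\mu-1,\mu)$ and $f=g=k$. We call $\Gamma$ \textit{primitive} if its complement is also connected. In that case $r>0$; otherwise $\Gamma$ is complete multipartite and $\mu=k$.

\begin{lemma}\label{balanced}
If $\Gamma$ is primitive and $|f-g|\leq1$, then $\mu=\lambda+1$.
\end{lemma}

\begin{proof}
Neither $\Gamma$ nor its complement is bipartite. The complement has valency $v-k-1$ and least eigenvalue $-r-1$, so $0<k+s$ and $k+r<v-2$. Let $m_0=\min(f,g)$, so that $2m_0\geq v-2$. The equation $k+fr+gs=0$ reads $m_0(\mu-\lambda)=k+\epsilon$ with $\epsilon\in\{0,r,s\}$. Hence $0<\mu-\lambda<2$.
\end{proof}

Now let $\hG$ be an antipodal distance-regular graph of diameter 4. Its array is
\[
\{k,b_1,(n-1)c_2,1;1,c_2,b_1,k\},
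\]
and $\Gamma$ is strongly regular with $\lambda=a_1=k-b_1-1$ and $\mu=nc_2$. Either $\Gamma$ is primitive or $\Gamma=K_{k,k}$. Indeed, if $\Gamma$ is complete multipartite then its parts have size $b_1+1$, and $b_1\geq b_2\geq\mu/2=k/2$ leaves room for only two parts.

The vertices at distance 2 from a given vertex form a union of fibers, so $\hA^2=\lambda\hA+kI$ on $W$. The new eigenvalues are therefore the roots $\theta$ and $-\tau$ of
\[
\Qn=x^2-\lambda x-k,
\]
where $\theta\geq\tau>0$. We have $P=(x-k)\Qo\Qn$ and $k>\theta>r>-\tau>s$. Evaluating the two quadratics at $-1$ gives
\begin{equation}\label{b1}
b_1=-(r+1)(s+1)=(\theta+1)(\tau-1).
\end{equation}
The trace of $\hA$ on $W$ is zero. So if $\lambda=0$, both new eigenvalues have multiplicity $(n-1)v/2$. If $\lambda>0$ their multiplicities differ, and they are integers.

Cesarz and Williford \cite{CW} consider a wider class of double covers of a primitive strongly regular graph. In a \textit{4-class double cover}, every edge lies in the same number $\lambda_1$ of triangles, and any two vertices lying over distinct nonadjacent vertices of $\Gamma$ have $\mu/2$ common neighbors. These conditions characterize the covers that generate their 4-class association schemes. With $\lambda_2=\lambda-\lambda_1$ and $l=\lambda_1-\lambda_2$, they give
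\begin{equation}\label{S}
S^2=lS+kI,\qquad l\equiv\lambda\pmod2,\qquad\mu\equiv0\pmod2.
\end{equation}
So these are two-eigenvalue covers in the sense of \cite{GLS}. A distance-regular antipodal double cover of diameter 4 satisfies \eqref{S} with $l=\lambda$.

\subsection{Two examples}

A graph with array $\{20,18,3,1;1,3,18,20\}$ would have old eigenvalues $20^1,2^{60},(-7)^{20}$ and new eigenvalues $5^{36},(-4)^{45}$. Then $A$ would have 20 odd eigenvalues and $S$ would have 36. This is impossible, because $\chi_S\equiv\chi_A\pmod2$.

The Conway--Smith graph is a 3-cover with array $\{10,6,4,1;1,2,6,10\}$ and $|K|=3$. Its spectrum is $10^1,5^{12},1^{14},(-2)^{30},(-4)^6$, so $\nu$ takes the values $1,-6,14,-15,6$. The 3-classes are $\{10,1,-2\}$ and $\{5,-4\}$, and $\nu$ sums to zero on each.

\section{A congruence for antipodal covers}

Both examples are instances of part (ii) of the next theorem. Computing the trace of an automorphism on an eigenspace is the method of G.~Higman. Ishida \cite{I} relates the trace of an automorphism of order $p$ on a $p$-integral spectral idempotent to a rank on its fixed vertices, and (ii) can be regarded as a case with no fixed vertices. We give a direct proof.

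\begin{thm}\label{classes}
Let $\hG$ be an antipodal distance-regular $n$-cover of diameter $d\geq3$. Let $p$ be a prime dividing $n$, and let $C$ be a $p$-class.
\begin{enumerate}
\item[(i)] The total multiplicity of the old eigenvalues in $C$ is at most that of the new eigenvalues in $C$.
\item[(ii)] If $p$ divides $|K|$, then $\sum_{\eta\in C}\nu(\eta)=0$. Equivalently, $\sum_{\eta\in C}1/P'(\eta)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is immediate from Lemma \ref{modp}(i). For (ii), take $\gamma\in K$ of order $p$, with permutation matrix $G$. For $0<i<p$, the element $\gamma^i$ moves every vertex within its fiber. So Lemma \ref{mult} gives $\tr(G^iE_\eta)=nv\kappa/P'(\eta)=\nu(\eta)$. The multiplicity of $\eta$ on the $\gamma$-invariant functions is therefore
\[
\frac1p\sum_{i=0}^{p-1}\tr(G^iE_\eta)=\frac{m(\eta)+(p-1)\nu(\eta)}{p}.
\]
Comparing the multiplicity of the root corresponding to $C$ on the two sides of Lemma \ref{modp}(ii), we find
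\[
\sum_{\eta\in C}m(\eta)=\sum_{\eta\in C}\bigl(m(\eta)+(p-1)\nu(\eta)\bigr).\qedhere
\]
\end{proof}

Since (ii) is an exact equation, it strongly restricts small classes.

\begin{cor}\label{pair}
Suppose $p$ divides $|K|$. Then no $p$-class has just one element. If $\{\alpha,\alpha'\}$ is a $p$-class with two elements and $h=P/((x-\alpha)(x-\alpha'))$, then $h(\alpha)=h(\alpha')$, and the derivative of $\bar h$ vanishes at $\bar\alpha$.
\end{cor}

\begin{proof}
The first claim holds because $\nu(\eta)\neq0$. For the second,
\[
0=\frac1{P'(\alpha)}+\frac1{P'(\alpha')}=\frac1{\alpha-\alpha'}\left(\frac1{h(\alpha)}-\frac1{h(\alpha')}\right),
\]
so $h(\alpha)=h(\alpha')$. The polynomial $D(x,y)=(h(x)-h(y))/(x-y)$ has algebraic integer coefficients, and $D(x,x)=h'(x)$. Now reduce the equation $D(\alpha,\alpha')=0$ and use $\bar\alpha=\bar\alpha'$.
\end{proof}

\section{Necessary conditions for double covers}

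For double covers we may always take $p=2$ in Corollary \ref{pair}.

\begin{thm}\label{even}
In an antipodal distance-regular double cover of even diameter $d\geq4$, every 2-class has at least three elements.
\end{thm}

\begin{proof}
Write $d=2e$, and let $P_i$ be the characteristic polynomial of the leading $i\times i$ submatrix of the tridiagonal intersection matrix. Here $b_i=c_{d-i}$ for all $i$, so this matrix is unchanged when its rows and columns are both reversed. Expansion along the middle row gives
\[
P=(x-a_e)P_e^2-2b_{e-1}c_eP_{e-1}P_e.
\]
Since $a_e=k-2c_e$, we obtain $\bar P=(x-\bar k)\bar P_e^{\,2}$.

By Corollary \ref{pair} there is no class with one element. Suppose $\{\alpha,\alpha'\}$ is a class with two. Then $\bar\alpha$ has multiplicity exactly 2 as a root of $\bar P$. As $\bar k$ has odd multiplicity, $\bar\alpha\neq\bar k$, and so $\bar P_e=(x-\bar\alpha)R$ with $R(\bar\alpha)\neq0$. Thus $\bar h=(x-\bar k)R^2$, whose derivative in characteristic 2 is $R^2$. This does not vanish at $\bar\alpha$, contrary to Corollary \ref{pair}.
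\end{proof}

A second obstruction comes from the rank over $\F_2$, which we denote $\rk_2$. Smith normal forms and eigenvalue bounds are the usual tools for such ranks; see Brouwer and van Eijl \cite{BvE}.

\begin{lemma}\label{rank}
Suppose a signed adjacency matrix $S$ of $\Gamma$ satisfies $S^2=lS+kI$, where $l$ is even and $k\equiv2\pmod4$. Then $\rk_2A=v/2$.
\end{lemma}

\begin{proof}
The polynomial $x^2-lx-k$ is irreducible by Eisenstein's criterion. Hence $\chi_S=(x^2-lx-k)^{v/2}$ and $|\det S|=k^{v/2}$. The matrix $kS^{-1}=S-lI$ is integral, so every invariant factor of $S$ divides $k$, and none is divisible by 4. Therefore exactly $v/2$ of them are even, and $\rk_2A=\rk_2S=v/2$.
\end{proof}

\begin{thm}\label{twomodfour}
A primitive strongly regular graph with $\lambda$ even and $k\equiv2\pmod4$ has no 4-class double cover.
\end{thm}

\begin{proof}
Suppose it has one. By \eqref{S}, both $l$ and $\mu$ are even, and so $\mu\neq\lambda+1$. Thus $r$ and $s$ are integers, and they are even since $\Qo\equiv x^2\pmod2$. It follows that
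\[
\rk_2A=\rk_2(A-rI)\leq\rk_{\mathbb{Q}}(A-rI)=g+1,
\]
and likewise $\rk_2A\leq f+1$. By Lemma \ref{rank}, both $f$ and $g$ are at least $v/2-1$. As $f+g=v-1$, we get $|f-g|\leq1$, which contradicts Lemma \ref{balanced}.
\end{proof}

Combining the two obstructions gives the main result.

\begin{thm}\label{main}
Suppose there is a distance-regular graph with intersection array $\{k,b_1,b_2,1;1,b_2,b_1,k\}$, where $k>2$. Then $a_1$ is even, and one of the following holds:
\begin{enumerate}
\item[(a)] $k\equiv0\pmod4$, $b_1$ is odd and $b_2$ is even;
\item[(b)] $k$ is odd and $b_1\equiv0\pmod4$.
\end{enumerate}
\end{thm}

\begin{proof}
The graph is an antipodal double cover with $\mu=2b_2$. It has five eigenvalues, so by Theorem \ref{even} they form a single 2-class. Hence $\Qn\equiv(x-k)^2\pmod2$, which shows that $a_1=\lambda$ is even. Consequently $k+b_1$ is odd. Also $\mu\neq\lambda+1$, so $r$ and $s$ are integers, and they have the same parity as $k$.

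If $k$ is odd, then $4\mid b_1$ by \eqref{b1}. If $k$ is even, then $k-2b_2=-rs\equiv0\pmod4$, so it remains only to exclude $k\equiv2\pmod4$. For primitive $\Gamma$ this is Theorem \ref{twomodfour}. For $\Gamma=K_{k,k}$, Lemma \ref{rank} would give $k=\rk_2A=2$.
\end{proof}

Both cases occur, with the smallest possible powers of 2: the 4-cube has $(k,b_1,b_2)=(4,3,2)$ and the Wells graph has $(5,4,1)$. The octagon shows that $k>2$ is needed. For $\Gamma=K_{k,k}$ the theorem is the classical restriction on the order of a Hadamard matrix.

The theorem of \cite{CW} follows, without the hypothesis $b_2\neq1$.

\begin{cor}\label{CWcor}
If a distance-regular graph with array $\{k,b_1,b_2,1;1,b_2,b_1,k\}$ exists, then $N$ is an even integer.
\end{cor}

\begin{proof}
We have $N=vkb_1/4=b_2\cdot v(v-k-1)/2$, where $v(v-k-1)/2$ is the number of nonedges of $\Gamma$. In case (a), $b_2$ is even. In case (b), $4\mid b_1$, and $v$ is even because $k$ is odd. For the octagon, $N=2$.
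\end{proof}

The table below lists arrays that have integral multiplicities and are excluded by Theorem \ref{main}. The first four are those of \cite{CW}. The other six have $N$ even, and we know of no earlier nonexistence proof for them. The array with $k=300$ was explicitly left undecided in \cite{CW}.

\begin{center}
\begin{tabular}{l|l|l}
Array & Quotient & Reason\\ \hline
$\{20,18,3,1;1,3,18,20\}$ & $(81,20,1,6)$ & $a_1$ odd\\
$\{22,21,3,1;1,3,21,22\}$ & $(100,22,0,6)$ & $k\equiv2\pmod4$\\
$\{54,50,5,1;1,5,50,54\}$ & $(325,54,3,10)$ & $a_1$ odd\\
$\{170,162,9,1;1,9,162,170\}$ & $(1701,170,7,18)$ & $a_1$ odd\\ \hline
$\{26,25,1,1;1,1,25,26\}$ & $(352,26,0,2)$ & $k\equiv2\pmod4$\\
$\{46,45,3,1;1,3,45,46\}$ & $(392,46,0,6)$ & $k\equiv2\pmod4$\\
$\{50,49,1,1;1,1,49,50\}$ & $(1276,50,0,2)$ & $k\equiv2\pmod4$\\
$\{78,77,3,1;1,3,77,78\}$ & $(1080,78,0,6)$ & $k\equiv2\pmod4$\\
$\{300,294,21,1;1,21,294,300\}$ & $(2401,300,5,42)$ & $a_1$ odd\\
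$\{330,329,21,1;1,21,329,330\}$ & $(2916,330,0,42)$ & $k\equiv2\pmod4$
\end{tabular}
\end{center}

The theorem also excludes $\{u^2+1,u^2,1,1;1,1,u^2,u^2+1\}$ for every odd $u\geq3$. Here $v=1+k(k+1)/2$ is even and $g=(u^2+1)(u^2-u+2)/4$, so all multiplicities are integral and $N=vk(k-1)/4$ is even whenever $4\mid v$, as is the case for every odd $u$. The case $u=3$ concerns the Gewirtz graph and appears in \cite[Proposition 11.4.5]{BCN}.

\section{The case $n>2$}

The parity of $a_1$ is the case $p=2$ of a statement about all primes. The proof below is valid for every $n\geq2$.

\begin{thm}\label{index}
Let $\hG$ be an antipodal distance-regular graph of diameter 4, and let $p$ be a prime dividing the order of its covering group. Then either
\[
(k,a_1)\equiv(0,0)\ \text{ or }\ (-1,-2)\pmod p,
\]
or $p=3$ and $\hG$ has intersection array $\{6,4,2,1;1,1,4,6\}$ or $\{10,6,4,1;1,2,6,10\}$.
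\end{thm}

\begin{proof}
Since $p$ divides $\mu=nc_2$, we have $\Qo\equiv\Qn$ and $P\equiv(x-k)\Qn^2\pmod p$. By Corollary \ref{pair}, $\{k\}$ is not a $p$-class, so $k$ is a root of $\Qn$ modulo $p$. If it is a double root, then $\lambda\equiv2k$ and $k^2\equiv-k\pmod p$, which is the first alternative.

Suppose it is a simple root. Then there is a $p$-class $\{\alpha,\alpha'\}$ with $\alpha\in\{r,s\}$ and $\alpha'\in\{\theta,-\tau\}$. Let $\beta$ and $\beta'$ be the other roots of $\Qo$ and $\Qn$, so that $h=(x-k)(x-\beta)(x-\beta')$ and $\bar h=(x-\bar k)^3$. Corollary \ref{pair} gives $3(\bar\alpha-\bar k)^2=0$, and hence $p=3$.

We next show that the eigenvalues are integers. If $\Gamma=K_{k,k}$, then $k=\mu$ and $\Qn\equiv x^2\pmod3$, a case already dealt with. So $\Gamma$ is primitive. If $\lambda=0$, then $\nu(\alpha')=-v/2$, and Theorem \ref{classes} gives $m(\alpha)=v/2$. Then $|f-g|=1$, and Lemma \ref{balanced} gives $\mu=1$, contrary to $3\mid\mu$. Thus $\lambda>0$, and $\theta>\tau$ are integers. In particular $\lambda^2+4k$ is a square. For a conference graph this number is $(\mu+3)^2-8$, which is not a square when $\mu\geq3$. So $r$ and $s$ are integers as well.

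Put $t=-s$. We have $\theta>r\geq1$ and $t>\tau$, and $\tau\geq2$ by \eqref{b1}. The same equation allows us to define
\[
w=\frac{\theta-r}{r+1}=\frac{t-\tau}{\tau-1}>0.
\]
With $j=r-\tau+2$, and using $\mu=(\theta-r)+(t-\tau)$, we get
\begin{equation}\label{ids}
\mu=w(r+\tau),\qquad(\theta-r)-(t-\tau)=wj,\qquad t\theta-r\tau=w\bigl((\theta+\tau)(\tau-1)+\tau j\bigr).
\end{equation}
Recall that $k=\theta\tau$. After division by $\alpha-\alpha'$, the equation $h(\alpha)=h(\alpha')$ becomes
\begin{equation}\label{dioph}
(k-\alpha-\alpha')(\alpha+\alpha'-\beta-\beta')=\beta\beta'-\alpha\alpha'.
\end{equation}

If $(\alpha,\alpha')$ is $(r,\theta)$ or $(-t,-\tau)$, then \eqref{dioph} reads
\[
M(r+\theta+t+\tau)=t\tau-r\theta,
\]
with $M=k-r-\theta$ or $M=k+t+\tau$, respectively. This is impossible once we know that $M\geq\tau$, which is clear for the second value. The first value is $\theta(\tau-2)+(\theta-r)$. It exceeds $\theta$ if $\tau\geq3$, and it equals $(t-2)(r+1)\geq2$ if $\tau=2$.

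So $(\alpha,\alpha')$ is $(-t,\theta)$ or $(r,-\tau)$. Put $\delta=t-\tau$ in the first case and $\delta=\theta-r$ in the second. By \eqref{ids}, in both cases \eqref{dioph} becomes
\[
\bigl(\theta(\tau-1)+\delta\bigr)j=(\theta+\tau)(\tau-1).
\]
As $\delta>0$ and $\tau<\theta$, this forces $0<j<2$. Hence $j=1$, $r=\tau-1$ and $\delta=\tau(\tau-1)$. It follows that $w=\tau$ in the first case and $w=\tau-1$ in the second, and that
\[
\theta=w\tau+\tau-1,\qquad\mu=w(2\tau-1),\qquad b_1=(w+1)\tau(\tau-1).
\]

Now $\mu$ divides $kb_1=\mu(v-k-1)$, and $2\tau-1$ is coprime to $\tau(\tau-1)$. So $2\tau-1$ divides $\theta(w+1)$, which equals $(\tau^2+\tau-1)(\tau+1)$ or $(\tau^2-1)\tau$. Eight times either number is congruent to $-3$ modulo $2\tau-1$. Therefore $\tau=2$, and $(k,\lambda,\mu)$ is $(10,3,6)$ or $(6,1,3)$.

Finally, $n$ is a multiple of 3 dividing $\mu$. If $n=6$, then $k=10$ and $c_2=1$. The neighbors of a vertex would then split into cliques of size $\lambda+1=4$, which is absurd. So $n=3$, and we have the two stated arrays.
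\end{proof}

The exceptions are realized by the halved Foster graph and the Conway--Smith graph, each of which has a covering group of order 3 \cite[Section 13.2]{BCN}.

Theorem \ref{classes}(i) needs no assumption on the covering group. We illustrate it with the parameters $\mathrm{AT4}(2q,q,3)$, in the notation of \cite{JK}.

\begin{cor}
For positive $q\equiv2\pmod3$, there is no distance-regular graph with intersection array
\[
\{q^2(2q+3),\,(q^2-1)(2q+1),\,2q^2,\,1;\ 1,\,q^2,\,(q^2-1)(2q+1),\,q^2(2q+3)\}.
\]
\end{cor}

\begin{proof}
Such a graph is an antipodal 3-cover with $\theta=q(2q+3)$, $r=2q$, $\tau=q$ and $s=-q^2$. The set $\{\theta,s\}$ is a 3-class. By Lemma \ref{mult},
\[
\frac{m(s)}{m(\theta)}=\frac{|P'(\theta)|}{2|P'(s)|}=\frac{(2q+1)(2q+3)}{2q(q+2)}>1,
\]
which contradicts Theorem \ref{classes}(i).
\end{proof}

For example, $q=5$ gives $\{325,264,50,1;1,25,264,325\}$, where $m(s)=429$ and $m(\theta)=210$.

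\section{The case of 4-class double covers}\label{schemes}

Theorem \ref{twomodfour} applies to all 4-class double covers with $\lambda$ even. When $\lambda$ is odd such covers do exist, but the parameters of $\Gamma$ determine $|\lambda_1-\lambda_2|$.

\begin{thm}\label{odd}
Let $\Gamma$ be a primitive strongly regular graph with a 4-class double cover. Then $\Gamma$ is not a conference graph. If $\lambda$ is odd, then exactly one of $r,s$ is odd, and its multiplicity $m$ satisfies
\begin{equation}\label{l}
(\lambda_1-\lambda_2)^2\,m(v-m)=k(v-2m)^2.
\end{equation}
\end{thm}

\begin{proof}
Since $\mu$ is even, a conference graph would have $\lambda$ odd. So assume throughout that $\lambda$ is odd. Then $l$ is odd, and $k$ is even because the neighbors of a vertex induce a $\lambda$-regular graph. Both $\Qo$ and $x^2-lx-k$ reduce to $x(x+1)$ modulo 2.

Let $\theta>0$ and $-\tau$ be the roots of $x^2-lx-k$. As $\tr S=0$, their multiplicities in $S$ are $v\tau/(\theta+\tau)$ and $v\theta/(\theta+\tau)$. If $m$ is either of these numbers, then
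\[
m(v-m)=\frac{v^2k}{(\theta+\tau)^2},\qquad(v-2m)^2=\frac{v^2l^2}{(\theta+\tau)^2},
\]
so $m$ satisfies \eqref{l}. Since $\chi_S\equiv\chi_A\pmod2$, one of the two numbers is the multiplicity in $A$ of the root of $\Qo$ that reduces to 1. For a conference graph we would have $m=k$ and $v=2k+1$, and \eqref{l} would give $l^2(k+1)=1$. This is impossible, so $r$ and $s$ are integers and the result follows.
\end{proof}

The following five parameter sets are marked as open in the tables of \cite{CW}. None of them admits a 4-class double cover.

\begin{center}
\begin{tabular}{c|c|c|l}
SRG & $l$ & $r^f,\ s^g$ & Notes\\ \hline
$(64,42,26,30)$ & 0 & $2^{42},\ (-6)^{21}$ & Theorem \ref{twomodfour}\\
$(100,54,28,30)$ & 0 & $4^{54},\ (-6)^{45}$ & Theorem \ref{twomodfour}\\
$(100,66,44,42)$ & 0 & $6^{33},\ (-4)^{66}$ & Theorem \ref{twomodfour}\\
$(81,50,31,30)$ & 5 & $5^{30},\ (-4)^{50}$ & Theorem \ref{odd}, $m=30$\\
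$(85,54,33,36)$ & 3 & $3^{50},\ (-6)^{34}$ & Theorem \ref{odd}, $m=50$
\end{tabular}
\end{center}

\section{Open Problems}

The following questions are not settled by these methods.

\begin{itemize}
\item Is the Wells graph the only graph in case (b) of Theorem \ref{main} with $b_2$ odd? The array $\{37,36,1,1;1,1,36,37\}$ passes all the conditions of this paper.
\item Is $a_1$ even in every antipodal distance-regular double cover of diameter at least 5?
\item Which parameter sets with $\lambda$ odd satisfy \eqref{l}, and which of them are realized by 4-class double covers?
\end{itemize}

\end{document}
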